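\documentclass[prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Optimal Trade-off between Black Hole Entropy Fluctuations, Information, and Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black hole that learns which path a nearby particle took absorbs quantum radiation, and its entropy fluctuates as a result. The known lower bounds on these fluctuations apply to coherent states of a free field. They vanish together with the mean entropy change, which can be arbitrarily small. We prove an absolute bound from the thermality of the horizon and the finite duration $T$ of the operation. It covers non-Gaussian operations at any coupling, and its leading constant is optimal. For unital operations, which include all pure dephasing, a perfect record of one bit costs a minimal entropy variance $2\pi^4/(\kappa T)^2$ and a minimal mean $\pi^4/(\kappa T)^2$ as $\kappa T\to\infty$, where $\kappa$ is the surface gravity. For coherent radiation we also obtain the best possible form of the Gallock-Yoshimura--Hasegawa relation, and the exact minimal variance per photon for every $T$.
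\end{abstract}

\maketitle

\emph{Introduction}---%
A horizon acts as a measuring device. Danielson, Satishchandran, and Wald (DSW) showed that it decoheres a superposed charge by absorbing soft photons that reveal the path of the charge \cite{DSW1,DSW2}. What does this record cost? Its mean energy can be arbitrarily small, even when a whole qubit is transferred \cite{KP} (see also \cite{FP}). Gallock-Yoshimura and Hasegawa (GYH) therefore studied fluctuations. For the mean $\E$ and variance $\V$ of the black hole entropy change caused by $N$ entangling photons, they found $\V/\E^2\ge 1/(4N)$ \cite{GYH}. Basso then derived fluctuation relations on causal horizons and bounded the variance by the mean alone \cite{Basso}. Both bounds concern coherent states of a free field, and both tend to zero with $\E$. They leave open how small $\V$ can be for a given amount of recorded information.

In this work, we show that the answer is set by the Killing time $T$ during which the record is written. If an operation excites the field on the horizon with probability $p$, then $\V\ge(1/p-1)\E^2+pb^2$, where $b$ is explicit and $b\simeq2\pi^2/(\kappa T)$ for large $\kappa T$ [Eq.~\eqref{eq:main}]. The second term survives as $\E\to0$, and no field equation or Gaussian property is needed to derive it. We construct operations that attain it asymptotically, and so determine the minimal cost of one bit. For the model of GYH we obtain the optimal relations \eqref{eq:coth} and \eqref{eq:exact}, the first of which improves their bound by a factor that exceeds $4$ and diverges for soft radiation.

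The key observation is that a local operation on a thermal horizon must lose its autocorrelation once it has been translated past its own duration. We prove this by an analyticity argument of the kind used in cluster theorems \cite{Fredenhagen,Jaekel}. We then turn it into a variance bound by a stable version of the extremal inequalities of Fej\'er and Bohman \cite{Fejer,Bohman}. The Mandelstam--Tamm bound for modular flow was recently used to price records \cite{CST}. There the time in which a state becomes distinguishable from itself is an input, whereas here it follows from locality.

\emph{Thermal structure of the horizon}---%
Consider a stationary black hole with $\kappa>0$ and Killing time $v$ along the horizon, in units $c=\hbar=k_{\rm B}=1$. We use the dimensionless time $t=\kappa v/2\pi$ and its generator $K=(2\pi/\kappa)Q$, where $Q$ is the conserved Killing energy of the field on the horizon. We write $A(t)=e^{\ii Kt}Ae^{-\ii Kt}$ and make three assumptions.

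(i) \emph{Thermality.} The reference vector $\Omega$ is cyclic and separating for the algebra $\mathfrak M$ of observables on the future horizon, and its modular operator is $e^{-K}$. In particular, $K\Omega=0$. This is the Kubo--Martin--Schwinger condition at the Hawking temperature. For free fields it holds in the stationary Hadamard state of the horizon \cite{KayWald}, relative to which DSW count photons. Brackets $\langle\cdot\rangle$ of field operators refer to $\Omega$.

(ii) \emph{Finite duration.} The operation leaves the field in the state $\rho=\sum_jA_j|\Omega\rangle\langle\Omega|A_j^\dagger$, with finitely many $A_j\in\mathfrak M$ and $\sum_jA_j^\dagger A_j=1$. It is confined to a window of the horizon, in the sense that
\begin{equation}
[A_j^\dagger,A_j(t)]=0\quad\text{for }|t|\ge\tau\equiv\kappa T/2\pi. \label{eq:local}
\end{equation}
GYH likewise assume that the flux arrives between two affine times $V_1$ and $V_2$, so that $T=\kappa^{-1}\ln(V_2/V_1)$. We relax Eq.~\eqref{eq:local} below.

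(iii) \emph{Entropy response.} The first-order entropy change has mean $\E=\Tr\rho K$ and variance $\V=\Var_\rho K$. GYH obtain this from the Einstein--Langevin equation and the physical process first law \cite{GYH,HWZ}. We adopt it as our only gravitational input. We take $\V$ to be finite, since otherwise there is nothing to bound.

Let $P$ be the spectral distribution of $K$ in $\rho$, and write
\begin{equation}
P=(1-p)\delta_0+p\mu,\qquad \mu(\{0\})=0,
\end{equation}
where $\mu$ is a probability measure and $p>0$. If $\Omega$ is the only invariant vector, as for free fields, then $p=1-\langle\Omega|\rho|\Omega\rangle$ is the probability of exciting the field.

The modular conjugation $J$ satisfies $A^\dagger\Omega=Je^{-K/2}A\Omega$ and $JKJ=-K$. Hence
\begin{equation}
\sum_j\langle A_j(t)A_j^\dagger\rangle=\int e^{\ii xt}e^{-x}P(\dd x), \label{eq:KMS}
\end{equation}
which is the usual fluctuation relation \cite{JOPP,Basso}. In particular, $\Gamma\equiv\int e^{-x}\dd\mu$ is finite. The function $\varphi(z)=\int e^{\ii xz}\dd\mu$ is therefore continuous on the strip $0\le\mathrm{Im}\,z\le1$, analytic inside, and bounded by $\max(1,\Gamma)$. It obeys
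\begin{equation}
C(t)\equiv\varphi(t)-\varphi(t+\ii)=\frac1p\sum_j\langle[A_j^\dagger,A_j(t)]\rangle. \label{eq:C}
\end{equation}

An operation is \emph{unital} if $\sum_jA_jA_j^\dagger=1$, and then $\Gamma=1$. Every pure-dephasing interaction $\sum_s|s\rangle\langle s|\otimes U_s$ is unital, because its $A_s$ are multiples of the unitaries $U_s$. For an arbitrary interaction with a $d$-level apparatus, $\sum_jA_jA_j^\dagger\le d$, so $\Gamma\le d/p$.

\emph{Bounds for coherent radiation}---%
We first treat the model of GYH, in which a probe observable $\hat S$ couples linearly to a free scalar field. In the branch $\hat S=s$ the field is displaced by $s\chi$. The horizon profile $\chi$ is real, smooth, and supported in a $t$ interval of length $\tau$. Define the even function
\begin{equation}
w(x)=\frac{\langle\hat S^2\rangle}{\pi}\int\dd A\,\Big|\int\dd t\,e^{\ii xt}\chi\Big|^2,
\end{equation}
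where $\dd A$ is the area element of a cross section. The commutator of the smeared field with its translate is the symplectic product of the two profiles, whose spectral density is $xw(x)$. By the relation \eqref{eq:KMS} for the smeared field, the mean photon spectrum is
\begin{equation}
\nu(\dd x)=\frac{x\,w(x)}{1-e^{-x}}\,\dd x. \label{eq:nu}
\end{equation}
In each branch $K$ has compound Poisson statistics (compare \cite{Ortega,Popovic,Basso}). The even part of $x/(1-e^{-x})$ is $M(x)=(x/2)\coth(x/2)$ and the odd part is $x/2$. Averaging over branches thus gives
\begin{align}
N&=\int Mw\,\dd x,\qquad \E=\frac12\int x^2w\,\dd x,\notag\\
\V&=\int x^2Mw\,\dd x+\E^2\,\frac{\Var[\hat S^2]}{\langle\hat S^2\rangle^2}. \label{eq:moments}
\end{align}
The last term vanishes for $\hat S=\sigma_z$.

Under the probability measure $Mw\,\dd x/N$, the mean of $x\tanh(x/2)$ is $\E/N$, and the mean of $x^2$ is at most $\V/N$. The function
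\begin{equation}
x\tanh\frac x2=\sum_{n\ge0}\frac{4x^2}{x^2+(2n+1)^2\pi^2}
\end{equation}
is increasing and concave in $x^2$. Let $h>0$ solve $h\tanh(h/2)=\E/N$. Jensen's inequality gives $\V\ge Nh^2$, that is,
\begin{equation}
\frac{\V}{\E^2}\ge\frac{\coth^2(h/2)}{N}. \label{eq:coth}
\end{equation}
No better bound in terms of $\E$ and $N$ exists. Indeed, equality is approached by $\hat S=\sigma_z$ and $\chi\propto\chi_0(t/\tau)\cos ht$ as $\tau\to\infty$, for any fixed smooth envelope $\chi_0$.

Equation~\eqref{eq:coth} has the form of the thermodynamic--kinetic uncertainty relation of Markov processes \cite{Vo}. It implies $\V/\E^2>1/N$.\footnote{The factor $1/4$ in Ref.~\cite{GYH} arises because the cross term of the displaced stress tensor is written there without its factor $2$. Restoring that factor gives $1/N$.} It also implies $\V>2\E$, a bound of the kind derived in Ref.~\cite{Basso}. For soft radiation, $\E\ll N$, it exceeds the GYH bound by a factor of about $8N/\E$.

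The duration limits how soft the radiation can be. Put
\begin{equation}
a=\pi/\tau=2\pi^2/(\kappa T).
\end{equation}
Wirtinger's inequality for $\chi$ says that $y^2\equiv\int x^2w/\!\int w\ge a^2$. The function $M=1+\sum_{n\ge1}2x^2/(x^2+4\pi^2n^2)$ is concave in $x^2$, so $N\le M(y)\int w$. Since $\E=(y^2/2)\int w$, we get
\begin{equation}
\E\ge Na\tanh(a/2),\qquad \V\ge Na^2. \label{eq:wirt}
\end{equation}
The second inequality follows from the first, which gives $h\ge a$. Both are asymptotically attained as $T\to\infty$ by $\hat S=\sigma_z$ and smooth approximations to $\chi\propto\sin(\pi t/\tau)$, because $M(x)\to1$ as $x\to0$.

For the variance we can find the optimal constant at every duration (Appendix A):
\begin{equation}
\inf\frac{\V}{N}=x_*^2,\qquad x_*=\pi\lambda_*, \label{eq:exact}
\end{equation}
where $\lambda_*$ is the smallest positive root of
\begin{equation}
{}_2F_1\Big(\frac{\ii\lambda}2,-\frac{\ii\lambda}2;1;-\sinh^2\frac{\kappa T}4\Big)=0. \label{eq:root}
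\end{equation}
By the preceding paragraph, $x_*\ge a$ and $x_*/a\to1$ as $T\to\infty$. Thus, at any fixed $N$, both $\E$ and $\V$ can be made to vanish as $T\to\infty$. An absolute bound on the fluctuations must involve the time.

\emph{Trade-off relation for general operations}---%
We now assume only (i)--(iii). The photon number is no longer the right quantity: Appendix C gives non-Gaussian operations with $N\to1$ and $\V/\E^2\to0$, which violate the GYH inequality. Its place is taken by $p$.

Our first lemma is a decay estimate. With $\theta=\kappa T+\ln\max(1,\Gamma)$,
\begin{equation}
|\varphi(t+\ii u)|\le e^{\theta-2\pi|t|},\qquad t\in\R,\quad 0\le u\le1. \label{eq:cluster}
\end{equation}
To prove it, note that Eqs.~\eqref{eq:local} and \eqref{eq:C} give $\varphi(t+\ii)=\varphi(t)$ for $t\ge\tau$. By Morera's theorem, $\varphi$ extends to a bounded analytic function of period $\ii$ on $\mathrm{Re}\,z>\tau$. It is then a bounded analytic function of $\zeta=e^{-2\pi(z-\tau)}$ on $0<|\zeta|<1$, and the singularity at $\zeta=0$ is removable. The value there is $\lim_{t\to\infty}\varphi(t)$. This limit equals the time average of $\varphi$, which is $\mu(\{0\})=0$. The Schwarz lemma now gives $|\varphi|\le\max(1,\Gamma)|\zeta|$, which is Eq.~\eqref{eq:cluster} for $t>\tau$. Complex conjugation gives it for $t<-\tau$, and for $|t|\le\tau$ it follows from $|\varphi|\le\max(1,\Gamma)$.

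The second lemma, proved in Appendix B, converts decay into width. For $\theta\ge0$ define
\begin{equation}
b=\frac{2\pi^2}{\theta+3\ln(\theta+8)+2}. \label{eq:b}
\end{equation}
There are numbers $B$ and $\epsilon$, depending only on $\theta$, with $0<B\le3b^2$ and $B-\epsilon\ge b^2$, that have the following property. Every finite positive measure $\sigma$ whose Fourier transform is bounded by $e^{\theta-2\pi|t|}$ satisfies
\begin{equation}
\int(x-y)^2\dd\sigma\ge B\,\sigma(\R)-\epsilon\quad\text{for all }y\in\R. \label{eq:width}
\end{equation}

Take $\sigma=\mu$, and let $y$ be its mean $\bar x=\E/p$. Then $\Var\,\mu\ge b^2$. Since $\V=p(1-p)\bar x^2+p\,\Var\,\mu$, we obtain
\begin{equation}
\boxed{\;\V\ge\frac{1-p}{p}\,\E^2+p\,b^2.\;} \label{eq:main}
\end{equation}
This is our main result. It holds for every $T$ and every operation satisfying (i)--(iii). The first term is elementary, and resembles the survival-activity bound of Ref.~\cite{Hasegawa}. The second is the cost of finite duration. For unital operations $\theta=\kappa T$, so $b$ depends on nothing else. A general $d$-level apparatus adds at most $\ln(d/p)$ to $\theta$.

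For unital operations the same lemmas bound the mean. Since $\Gamma=1$, Taylor's formula gives
\begin{equation}
\bar x=\!\int(e^{-x}-1+x)\,\dd\mu=\!\int_0^1\!\dd u\,(1-u)\!\int\! x^2e^{-ux}\dd\mu.
\end{equation}
By Eq.~\eqref{eq:cluster}, we may apply Eq.~\eqref{eq:width} with $y=0$ to $\sigma=e^{-ux}\mu$, whose mass is at least $1-u\bar x$. This gives $\bar x\ge(B-\epsilon)/2-B\bar x/6$, and hence
\begin{equation}
\E\ge\frac{p\,b^2}{2+b^2}. \label{eq:mean}
\end{equation}

These bounds are asymptotically optimal. For every $p\in(0,1]$, Appendix C constructs unital operations on a free field for which $\V/(pa^2)\to1$ and $2\E/(pa^2)\to1$ as $\kappa T\to\infty$, while $b/a\to1$. It also shows that the coefficient $(1-p)/p$ cannot be increased.

Several consequences follow. First, the bounds fix the price of which-path information. Suppose that $\Omega$ is the only invariant vector, and that two equally likely branches apply unital operations in the same window. Let $\mathcal F=\|\sqrt{\rho_L}\sqrt{\rho_R}\|_1$ be the fidelity of the resulting field states. It is the natural measure of the horizon's record \cite{DS}, and for pure dephasing it is the fringe visibility. We claim that $p\ge(1-\mathcal F)/2$, which is a known fidelity inequality \cite{SR}. By Uhlmann's theorem, $\rho_L$ and $\rho_R$ have purifications whose squared overlaps with one fixed purification of $\Omega$ are $\langle\Omega|\rho_{L,R}|\Omega\rangle$. The sum of their two projectors has norm at most $1+\mathcal F$, so $2(1-p)\le1+\mathcal F$. Therefore
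\begin{equation}
\V\ge\frac{1-\mathcal F}{2}\,b^2,\qquad \E\ge\frac{1-\mathcal F}{2}\,\frac{b^2}{2+b^2}. \label{eq:info}
\end{equation}

For large $\kappa T$ this is sharp at both ends. A weak coherent coupling with $\hat S=\sigma_z$ has $\mathcal F=e^{-2N}$ and attains it as $\mathcal F\to1$. The operation of Appendix C with $p=1/2$ attains it at $\mathcal F=0$. The minimal costs of a perfect one-bit record are thus
\begin{equation}
\V_{\min}\sim\frac{2\pi^4}{(\kappa T)^2},\qquad \E_{\min}\sim\frac{\pi^4}{(\kappa T)^2}, \label{eq:bit}
\end{equation}
where $\sim$ means that the ratio tends to $1$. The minimal Killing energy is $\pi^3/(2\kappa T^2)$ to the same accuracy, which quantifies the vanishing cost found in Ref.~\cite{KP}. For Bekenstein--Hawking entropy, the minimal standard deviation of the area change is $4\sqrt2\,\pi^2\ell_{\rm P}^2/(\kappa T)$, with $\ell_{\rm P}$ the Planck length. Coherent radiation cannot write a perfect record at finite cost, since for $\hat S=\sigma_z$ Eq.~\eqref{eq:exact} gives $\V\ge(x_*^2/2)\ln(1/\mathcal F)$.

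Second, the exact constant $x_*$ is not special to Gaussian fields. Suppose that the family $\{A_j\}$ is closed under adjoints. An example is the interaction $e^{-\ii\sigma_z\otimes X}$ with equal branch weights, where $X$ is any self-adjoint observable of the window. Then (Appendix A)
\begin{equation}
\V+\E^2\ge p\,x_*^2, \label{eq:sym}
\end{equation}
and this constant is optimal for every $T$.

Finally, strict localization can be dropped. This matters because radiation from a distant laboratory has tails, and because interacting theories in more than two dimensions may have no operators on a bounded null segment \cite{BCFM}. Consider a family of operations with $\tau\to\infty$ and bounded $\Gamma$. Replace Eq.~\eqref{eq:local} by
\begin{equation}
\int_{|t|>(1+\delta)\tau}|C(t)|\,\dd t\to0\quad\text{for every }\delta>0. \label{eq:tail}
\end{equation}
Then Eqs.~\eqref{eq:main}, \eqref{eq:mean}, and \eqref{eq:info} remain valid with $b=a[1-o(1)]$ (Appendix D). Any integrable tail that is uniform in $T$ is allowed.

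\emph{Conclusion}---%
With unlimited time, a horizon can record information with arbitrarily small entropy fluctuations. In a finite time it cannot, and Eqs.~\eqref{eq:main} and \eqref{eq:bit} give the cost with its optimal leading constant. For coherent radiation, Eqs.~\eqref{eq:coth} and \eqref{eq:exact} give the best bounds in terms of the photon number.

The gravitational reading of these results rests on the first-order response (iii). We have not optimized the logarithmic term in $b$, or Eq.~\eqref{eq:info} at intermediate $\mathcal F$. The optimal operations are defined on the horizon, and a given laboratory may be unable to realize them. Condition \eqref{eq:tail} must be checked separately in each interacting theory.

\bigskip
\centerline{\textbf{END MATTER}}
\bigskip

\emph{Appendix A: Derivation of Eqs.~\eqref{eq:exact} and \eqref{eq:sym}}---%
Let $F$ be the Fourier transform of a smooth complex function supported in $[-\tau/2,\tau/2]$. We show that
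\begin{equation}
\int x^2M|F|^2\dd x\ge x_*^2\int M|F|^2\dd x, \label{eq:F}
\end{equation}
with optimal constant. Applying this on each horizon generator in Eq.~\eqref{eq:moments} gives Eq.~\eqref{eq:exact}.

Since $M$ is even, the even and odd parts of $F$ contribute separately. An odd $F$ equals $xG$, with $G$ even and of the same class. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac{\int x^4M|G|^2}{\int x^2M|G|^2}\ge\frac{\int x^2M|G|^2}{\int M|G|^2},
\end{equation}
so it suffices to treat even $F$.

We use the Jacobi transform with parameters $(\alpha,\beta)=(0,-1)$ \cite{Koornwinder}. The function $\phi_\lambda(r)={}_2F_1(\ii\lambda/2,-\ii\lambda/2;1;-\sinh^2r)$ is the regular solution of
\begin{equation}
L\phi\equiv-\frac{(\tanh r\,\phi')'}{\tanh r}=\lambda^2\phi.
\end{equation}
The Paley--Wiener theorem for this transform states that $\tilde f(\lambda)=\int_0^\infty f\phi_\lambda\tanh r\,\dd r$ maps the even smooth functions supported in $[-R,R]$ bijectively onto the even, rapidly decreasing entire functions of exponential type at most $R$. Since $|\beta|\le\alpha+1$, there is no discrete spectrum, and the Plancherel measure is $|c(\lambda)|^{-2}\dd\lambda/2\pi$. Here $c(\lambda)$ is the ratio of Euler gamma functions $\Gamma(\frac12+\frac{\ii\lambda}2)/[2\sqrt\pi\,\Gamma(1+\frac{\ii\lambda}2)]$, so
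\begin{equation}
\int_0^\infty|f|^2\tanh r\,\dd r=\int_0^\infty|\tilde f|^2\,\lambda\coth\frac{\pi\lambda}2\,\dd\lambda.
\end{equation}
With $x=\pi\lambda$, the last weight is proportional to $M(x)$. Also $F(\pi\lambda)=\tilde f(\lambda)$ for some $f$ with $R=\pi\tau/2=\kappa T/4$. The transform turns $L$ into multiplication by $\lambda^2$, and hence
\begin{equation}
\frac{\int x^2M|F|^2\dd x}{\int M|F|^2\dd x}=\pi^2\,\frac{\int_0^R|f'|^2\tanh r\,\dd r}{\int_0^R|f|^2\tanh r\,\dd r}.
\end{equation}
The infimum of the last quotient is the lowest eigenvalue of $L$ with a Dirichlet condition at $R$. That eigenvalue is $\lambda_*^2$, by Eq.~\eqref{eq:root}. Real $f$ suffice, and they correspond to real profiles $\chi$. This proves Eq.~\eqref{eq:F} and its optimality. Mollifying, and using the continuity of $\lambda_*$ in $R$, extends Eq.~\eqref{eq:F} to square-integrable profiles.

For Eq.~\eqref{eq:sym}, note that $C$ is the Fourier transform of $(1-e^{-x})\mu$ and is supported in $[-\tau,\tau]$. This signed measure therefore has an entire density of exponential type at most $\tau$. The density has the sign of $x$, so it equals $xw(x)$ with $w\ge0$ entire. Since $\mu(\{0\})=0$, the measure $\mu$ has the form \eqref{eq:nu}. If $\{A_j\}$ is closed under adjoints, Eq.~\eqref{eq:KMS} gives $\mu(-\dd x)=e^{-x}\mu(\dd x)$, so $w$ is even. Thus $\int Mw=1$ and $\V+\E^2=p\int x^2Mw$.

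A nonnegative integrable entire function of exponential type at most $\tau$ equals $|F|^2$ on $\R$ for some entire $F$ of type at most $\tau/2$ \cite{Boas}. By the classical Paley--Wiener theorem, Eq.~\eqref{eq:F} applies to this $F$ and yields Eq.~\eqref{eq:sym}. The constant is approached by the coherent model with $\hat S=\sigma_z$ as $N\to0$, where $p=1-e^{-N}$.

\emph{Appendix B: Derivation of Eq.~\eqref{eq:width}}---%
Set $\ell=\theta+3\ln(\theta+8)$, $n=\lceil\ell/2\rceil$, and $\eta=\ell/n$. Then $\ell>6$ and $3/2<\eta\le2$. Push $\sigma$ forward to the circle by $\vartheta=\eta(x-y)/2\pi$. The Fourier coefficients $c_j=\int e^{\ii j\vartheta}\dd\sigma$ satisfy $|c_j|\le e^{\theta-|j|\eta}$. Hence $\varrho(\vartheta)=\sum_jc_je^{-\ii j\vartheta}$ is continuous and nonnegative.

At the $n$ points $\vartheta_l=(2l+1)\pi/n$ we have $\cos\vartheta_l\le\cos(\pi/n)$. The average of $e^{-\ii j\vartheta_l}$ over these points is $(-1)^k$ if $j=kn$, and zero if $n$ does not divide $j$. Averaging $[\cos(\pi/n)-\cos\vartheta]\varrho(\vartheta)$ over them gives
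\begin{equation}
\sum_{k\in\mathbb Z}(-1)^k\Big[c_{kn}\cos\frac\pi n-\frac{c_{kn+1}+c_{kn-1}}2\Big]\ge0. \label{eq:fejer}
\end{equation}
Each term with $k\ne0$ has modulus at most $2e^{\theta+\eta-|k|\ell}$. Therefore
\begin{equation}
\mathrm{Re}\,c_1\le c_0\cos\frac\pi n+\frac{4e^{\theta+\eta-\ell}}{1-e^{-\ell}}.
\end{equation}
Since $(x-y)^2\ge(8\pi^2/\eta^2)(1-\cos\vartheta)$, Eq.~\eqref{eq:width} holds with
\begin{equation}
B=\frac{8\pi^2}{\eta^2}\Big(1-\cos\frac{\pi\eta}{\ell}\Big),\qquad
\epsilon=\frac{32\pi^2e^{\theta+\eta-\ell}}{\eta^2(1-e^{-\ell})}.
\end{equation}

It remains to estimate these numbers. The function $e^\eta/\eta^2$ decreases on $[3/2,2]$, so $e^\eta/[\eta^2(1-e^{-\ell})]<2$. The maximum of $(3\ln z-8)/z$ is $3e^{-11/3}<0.077$, so $\ell<1.077(\theta+8)$. It follows that $e^{\theta-\ell}=(\theta+8)^{-3}<1.25/\ell^3$ and $\epsilon<80\pi^2/\ell^3$. Using $1-\cos z\ge z^2/2-z^4/24$, we find
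\begin{align}
B-\epsilon&\ge\frac{4\pi^4}{\ell^2}\Big(1-\frac{\pi^2}{3\ell^2}-\frac{20}{\pi^2\ell}\Big)\notag\\
&\ge\frac{4\pi^4}{\ell^2}\Big(1-\frac{2.6}{\ell}\Big)\ge\frac{4\pi^4}{(\ell+2)^2}=b^2.
\end{align}
The last inequality holds because $4\ell(\ell+1)/(\ell+2)^2$ is increasing and equals $2.625$ at $\ell=6$. Finally, $B\le4\pi^4/\ell^2\le(16/9)b^2$.

\emph{Appendix C: Optimal operations}---%
Take a free horizon field and real orthonormal functions $Y_1,\dots,Y_n$ on a cross section, with $n\ge5$. Let $\Phi_i$ generate the displacement by $\chi(t)Y_i$. Normalize $\chi$ so that $\langle\Phi_i^2\rangle=1$, which makes the one-photon spectrum $\nu$ a probability measure. The $\Phi_i$ commute, and in $\Omega$ they are independent standard Gaussian variables. Define
\begin{equation}
A_0=\sqrt{1-p},\qquad A_i=\sqrt p\,\frac{\Phi_i}{|\Phi|}.
\end{equation}
This operation is unital and satisfies Eq.~\eqref{eq:local}. It is produced by the unitary $A_0-\ii\sum_i\gamma_i\otimes A_i$, where the $\gamma_i$ are Clifford generators of a maximally mixed ancilla.

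A Hermite polynomial of total degree $k$ in $\Phi$ creates $k$ photons that all have the same frequency profile. In such a vector, $K$ is distributed as the convolution power $\nu^{*k}$. Hence $P=\sum_kq_k\nu^{*k}$, where $q_k$ is the total weight of degree $k$. The $A_i$ with $i\ge1$ are odd functions, so $q_0=1-p$. Gaussian integration by parts gives
\begin{align}
\sum_kkq_k&=\sum_i\langle|\nabla A_i|^2\rangle=p\,\frac{n-1}{n-2},\\
\sum_kk(k-1)q_k&=\sum_i\langle|\nabla\nabla A_i|^2\rangle=\frac{3p\,(n-1)}{(n-2)(n-4)}.\notag
\end{align}
Here we used $\langle|\Phi|^{-2}\rangle=1/(n-2)$ and $\langle|\Phi|^{-4}\rangle=1/[(n-2)(n-4)]$. As $n\to\infty$, we therefore have $N\to p$, and the first two moments of $P$ tend to those of $(1-p)\delta_0+p\nu$.

Choose $\chi\propto\chi_0(t/\tau)$ with $\chi_0\in C_0^\infty(0,1)$ and $\int\chi_0'^2/\!\int\chi_0^2=\pi^2(1+\delta)$, where $\delta>0$ is arbitrarily small. By Eq.~\eqref{eq:nu}, the second moment of $\nu$ is asymptotic to $(1+\delta)a^2$ as $\tau\to\infty$, and its mean is asymptotic to half of this. Letting $\delta\to0$ gives $\V\sim pa^2$ and $\E\sim pa^2/2$.

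For a perfect record, let branch $L$ do nothing and let branch $R$ apply the operation with $p=1$. Then $\rho_R$ is orthogonal to $\Omega$, so $\mathcal F=0$. The average over branches is the operation with $p=1/2$, which proves that Eq.~\eqref{eq:bit} is attained.

Choosing instead $\chi\propto\chi_0(t/\tau)\cos ht$ concentrates $\nu$ at $\pm h$, with mean $h\tanh(h/2)$. Then
\begin{equation}
\frac{\V}{\E^2}\to\frac{1-p}{p}+\frac{1}{p\sinh^2(h/2)}.
\end{equation}
Large $h$ shows that the coefficient $(1-p)/p$ is optimal. For $p=1$ it also gives $N\to1$ with $\V/\E^2\to0$.

\emph{Appendix D: Operations with tails}---%
Assume Eq.~\eqref{eq:tail}. We must show that $\liminf\tau^2\Var\,\mu\ge\pi^2$, and that $\liminf\tau^2\bar x\ge\pi^2/2$ in the unital case. Pass to a subsequence along which the quantity in question has a finite limit. Put $y=\bar x$ in the first case and $y=0$ in the second. The laws of $\tau(x-y)$ are tight. In the first case this is Chebyshev's inequality. In the second it follows from $\bar x=\int(e^{-x}-1+x)\dd\mu$ and $e^{-x}-1+x\ge\min(x^2,1)/3$. We may therefore assume that these laws converge weakly to a probability measure $\mu_\infty$.

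Fix $g\in C_0^\infty(\R)$ with $g(0)=1$, and let $\varphi_g(t)=\int e^{\ii xt}g(x-y)\dd\mu$. By tightness, $\varphi_g-\varphi\to0$ uniformly on $\R$. Write $1/(1-e^{-x})=1/x+r(x)$, where $r$ is smooth and bounded together with its derivatives. Define
\begin{align}
H(t)={}&\int\frac{\dd x}{2\pi}\,e^{\ii xt}g(x-y)r(x)\notag\\
&-\ii\int_t^\infty\dd t'\int\frac{\dd x}{2\pi}\,e^{\ii xt'}g(x-y).
\end{align}
Integration by parts gives $|H(t)|\le c_g[1+\max(t,0)]^{-2}$, with $c_g$ independent of $y$.

For large $\tau$ the function $C$ is integrable, so $\mu$ is absolutely continuous. The functions $\varphi_g$ and $C*H$ have the same derivative, and both vanish as $t\to+\infty$. Hence $\varphi_g=C*H$. Evaluate this at $t=s\tau$ with $s>1$, and split the convolution integral at $(1+s)\tau/2$. The later part tends to zero by Eq.~\eqref{eq:tail}. The earlier part is $O(1/\tau)$, because $|C|\le1+\Gamma$. Thus the characteristic function of $\mu_\infty$ vanishes for $|s|\ge1$.

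Apply Eq.~\eqref{eq:fejer} to $\mu_\infty$ with $\vartheta=x/(n-1)$. Only the term $k=0$ remains, so $\int x^2\dd\mu_\infty\ge2(n-1)^2[1-\cos(\pi/n)]$. As $n\to\infty$ this becomes Bohman's bound $\int x^2\dd\mu_\infty\ge\pi^2$ \cite{Bohman}. Both claims now follow from Fatou's lemma, since $\tau^2(e^{-x/\tau}-1+x/\tau)$ is nonnegative and tends locally uniformly to $x^2/2$.

\end{document}
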